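\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vrel}{V^{\rm rel}}
\newcommand{\head}[1]{\medskip\noindent\underline{\bf #1}\ }
\newcommand{\subhead}[1]{\medskip\noindent\underline{\em #1}\ }
\newcommand{\proofOf}[1]{\medskip\noindent{\bf Proof of #1:}\ }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\title{The exact rate of asymptotic optimality for restless bandits:\\
An escape time analysis of index policies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
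\maketitle

\begin{abstract}
We study the average reward restless bandit with $N$ identical arms.
For non-degenerate, locally stable models, the optimal reward is known to approach Whittle's relaxation exponentially fast.
We determine the rate. Under a condition that holds whenever the transition probabilities are positive, the gap is asymptotic to $KN^{-3/2}e^{-IN}$, where $I$ and $K$ are computed from a single arm.
Every priority rule that is consistent with the relaxation and has a global attractor attains the exponent $I$.
Among such rules, the Lagrangian index rule also attains $K$, and its regret against the true optimum is exponentially smaller than the gap.
A three state example shows that Whittle's index rule can miss $K$ by an arbitrarily large factor.
\end{abstract}

\section{Introduction}

This paper concerns the control of a large number of Markov chains that share a resource.
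There are $N$ chains, called arms, and in each period a fraction $\alpha$ of them must be made active.
The reward and the transition law of an arm depend on whether it is active, and the aim is to maximize the long run average reward per arm.
This is Whittle's restless bandit \cite{whi}.
If the constraint is imposed only on average, the problem becomes a linear program for one arm, whose value $\Vrel$ bounds the optimal reward $V_N$ from above.
The policies used in practice rank the states by an index and activate the arms of highest rank.
Two indices are common: that of Whittle, and the Lagrangian (or LP) index \cite{hufra,brosmi,ggy2,abs}.

We address two questions. How fast does $V_N$ approach $\Vrel$? And which of the two indices is better when $N$ is large?

Weber and Weiss \cite{webwei} proved that Whittle's rule is asymptotically optimal if its mean field dynamics have a global attractor, and Verloop \cite{ver} extended this to a class of priority rules.
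Gast, Gaujal and Yan \cite{ggy1,ggy2} showed that for non-degenerate models these rules come within $Ce^{-cN}$ of $\Vrel$.
Hong, Xie, Chen and Wang \cite{hxcw} obtained such a bound with local stability in place of the global attractor, using a different policy. They also showed that for a large class of locally unstable models the gap is at least of order $N^{-1/2}$.
See \cite{gasnar} for model predictive control, and for the observation that nothing faster than exponential decay can be expected in general.
The constant $c$ in these works comes from concentration inequalities and is not matched by a lower bound.
To our knowledge the true exponent has not been identified, either for the optimal policy or for an index rule. The known bounds also do not distinguish between the two indices.

Our main result answers both questions.
The gap $\Vrel-V_N$ is asymptotic to $KN^{-3/2}e^{-IN}$, where $I$ is found by iterating an explicit map and maximizing over one real variable.
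A priority rule that is consistent with the relaxation and has a global attractor obeys the same formula, with an explicit constant $K^\succ\ge K$.
Equality holds for the Lagrangian index and can fail for Whittle's index.
When it fails, the regret of Whittle's rule against the true optimum $V_N$ is exponentially larger than that of the Lagrangian rule.

The proof reduces the control problem to an escape problem.
By duality, nothing is lost while the empirical distribution of the arms stays in a certain polytope and one particular action is used.
That action is linear in the state, a fact that also underlies \cite{ggy1,ggy2,hxcw}.
We use it at the level of exponential moments: after a logarithmic transform they evolve by a finite dimensional iteration, much as for a branching process.
The iteration yields the most likely escape path, in the sense of Freidlin and Wentzell \cite{frewen}. A change of measure and a local limit theorem, in the manner of Bahadur and Rao \cite{bahrao}, then give the prefactor.
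One must also rule out that a controller gains by intervening when an escape is under way. It does not, because near escapes are exponentially more frequent than escapes.

We treat discrete time and identical arms.
Our hypotheses are somewhat stronger than those of \cite{hxcw}: the linear program has a unique solution, which charges every state, and the noise satisfies Condition \ref{cond:2}.
These additional requirements hold for almost every locally stable model with positive transition probabilities.

Section \ref{sec:set} gives the model and the main result.
The escape estimates are proved in Section \ref{sec:esc} and applied to the control problem in Section \ref{sec:con}.
Section \ref{sec:ex} compares the two indices in an example, and the lemmas are proved in Section \ref{sec:lem}.
A reference such as Condition \ref{cond:1}.2 is to the second item of Condition \ref{cond:1}.

\section{Problem setting and the main result}\label{sec:set}

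\head{The restless bandit.}
Let $S$ be a finite set.
Measures on $S$ are row vectors, with the $\ell^1$ norm. Functions on $S$ are column vectors, with the supremum norm, and $\one$ is the constant function $1$.
An arm in state $s$ that receives action $a\in\{0,1\}$ earns $r(s,a)$ and moves according to the probability vector $p_{s,a}$, independently of the other arms. Action $1$ is the active one.
We fix a rational $\alpha\in(0,1)$ and let $N\to\infty$ through integers for which $\alpha N$ is an integer.

Let $X_n(s)$ be the number of arms in state $s$ at time $n$, and $Y_n(s,a)$ the number of these that receive action $a$.
A policy chooses $Y_n$ from the history, possibly at random, subject to $\sum_sY_n(s,1)=\alpha N$.
Let $\calF_n$ be generated by $X_0,Y_0,\ldots,X_n,Y_n$. Put
\[
V_N^\pi\doteq\liminf_{H\to\infty}\frac1{NH}\,\E\sum_{n<H}\sum_{s,a}Y_n(s,a)r(s,a),\qquad V_N\doteq\sup_\pi V^\pi_N .
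\]
The initial state is arbitrary.

\head{The relaxation.}
The value $\Vrel$ is the maximum of $\sum y(s,a)r(s,a)$ over probability vectors $y$ on $S\times\{0,1\}$ such that
\[
\sum_sy(s,1)=\alpha,\qquad \sum_{s,a}y(s,a)p_{s,a}=y(\cdot,0)+y(\cdot,1).
\]
\begin{condition}\label{cond:1}
\begin{enumerate}
\item The maximizer $y^*$ is unique, the vector $x^*\doteq y^*(\cdot,0)+y^*(\cdot,1)$ is positive, and there is exactly one state $o$ with $y^*(o,0)>0$ and $y^*(o,1)>0$.
\item For $s\ne o$ let $a_s$ be the action with $y^*(s,a_s)>0$, and let $a_o=0$. Let $\Phi$ be the matrix with rows $p_{s,a_s}+(\alpha-a_s)(p_{o,1}-p_{o,0})$. Then $\Phi-\one x^*$ has spectral radius less than one.
\end{enumerate}
\end{condition}
The first item is non-degeneracy, and the second is the local stability of \cite{hxcw}. Condition \ref{cond:1} is assumed throughout.
Let $B$ be the support of $y^*$, and let $S^+$ and $S^-$ be the sets of states $s\ne o$ with $a_s=1$ and $a_s=0$, respectively.

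A solvable linear program has a strictly complementary pair of primal and dual solutions \cite{goltuc}. Hence there are $g,\nu\in\mathbb R$ and a function $h$ such that $\Vrel=g+\nu\alpha$ and the reduced costs
\[
c(s,a)\doteq g+\nu a+h(s)-p_{s,a}h-r(s,a)
\]
vanish on $B$ and are positive off $B$.
They are unique, because the $|S|+1$ constraint columns indexed by $B$ are linearly independent and the constraint matrix has rank at most $|S|+1$.
Define the loss $L_n\doteq\sum_{s,a}Y_n(s,a)c(s,a)$.
The reward at time $n$ equals $N\Vrel-L_n+X_nh-\E[X_{n+1}h\,|\,\calF_n]$, and so
\begin{equation}\label{eq:loss}
N(\Vrel-V_N^\pi)=\limsup_{H\to\infty}\frac1H\sum_{n<H}\E L_n .
\end{equation}

\head{The safe set and the exponent.}
Let
\[
u_+\doteq 1_{S^+}-\alpha\one,\qquad u_-\doteq 1_{S^-}-(1-\alpha)\one .
\]
A nonnegative row vector $x$ is called {\em safe} if $xu_+\le0$ and $xu_-\le0$.
For any row vector $x$ define $y[x]$, supported on $B$, by
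\[
y[x](s,a_s)=x(s)\quad(s\ne o),\qquad y[x](o,1)=-xu_+,\qquad y[x](o,0)=-xu_- .
\]
Then $y[x^*]=y^*$, and $L_n=0$ if and only if $X_n$ is safe and $Y_n=y[X_n]$.
The numbers $X_nu_\pm$ are integers.
At least $X_nu_+$ of the arms in $S^+$ must be passive, and at least $X_nu_-$ of those in $S^-$ must be active. Therefore
\begin{equation}\label{eq:minloss}
L_n\ge\sum_{\s=\pm}c_\s(X_nu_\s)^+,\qquad c_+\doteq\min_{s\in S^+}c(s,0),\quad c_-\doteq\min_{s\in S^-}c(s,1),
\end{equation}
where a term with $S^\s=\emptyset$ is omitted.

For $\theta\in\mathbb R^S$ let $\ell_{s,a}(\theta)\doteq\log(p_{s,a}e^\theta)$, and define the tilted law $p^\theta_{s,a}(s')\doteq p_{s,a}(s')e^{\theta(s')-\ell_{s,a}(\theta)}$. Let $F:\mathbb R^S\to\mathbb R^S$ be given by
\[
F(\theta)(s)\doteq\ell_{s,a_s}(\theta)+(\alpha-a_s)\big(\ell_{o,1}(\theta)-\ell_{o,0}(\theta)\big).
\]
Then $F$ commutes with the addition of constants, $F(0)=0$, $DF(0)=\Phi$, and
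\begin{equation}\label{eq:F}
xF(\theta)=\sum_By[x](s,a)\,\ell_{s,a}(\theta),\qquad xDF(\theta)=\sum_By[x](s,a)\,p^\theta_{s,a}.
\end{equation}
In particular $\Phi\one=\one$ and $x^*\Phi=x^*$, and Jensen's inequality gives $x^*F(\theta)\ge x^*\theta$.
Writing $F^k$ for the $k$th iterate, we may thus define
\begin{equation}\label{eq:I}
\Lambda(\theta)\doteq\lim_{k\to\infty}x^*F^k(\theta)\in(-\infty,\infty],\qquad
I_\s\doteq\sup_{t\ge0}\,[-\Lambda(tu_\s)],\qquad I\doteq\min(I_+,I_-).
\end{equation}
Let $\calJ\doteq\{\s:I_\s=I\}$. Note that $I_\s=\infty$ if $S^\s$ is empty.

\begin{condition}\label{cond:2}
\begin{enumerate}
\item $p_{o,0}$ and $p_{o,1}$ have the same support.
\item If $S^\s\neq\emptyset$, then $0<p_{s,a}(S^\s)<1$ for some $(s,a)\in B$.
\item $I<\infty$, and for $\s\in\calJ$ the supremum in (\ref{eq:I}) is attained.
\end{enumerate}
\end{condition}
\begin{lemma}\label{lem:pos}
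Condition \ref{cond:2} holds if $|S|\ge2$ and all transition probabilities are positive.
\end{lemma}
Under Condition \ref{cond:2}, Lemma \ref{lem:path} below shows that $I>0$, that for $\s\in\calJ$ the maximizer $t_\s$ in (\ref{eq:I}) is unique and positive, and that the second derivative $v_\s$ of $t\mapsto\Lambda(tu_\s)$ at $t_\s$ exists and is positive. Set
\[
\kappa_\s\doteq\frac1{\sqrt{2\pi v_\s}}\sum_{i\ge1}ie^{-t_\s i}=\frac1{4\sinh^2(t_\s/2)\sqrt{2\pi v_\s}} .
\]

\head{Priority rules.}
A total order $\succ$ on $S$ is {\em admissible} if it puts $S^+$ above $o$ and $o$ above $S^-$.
The rule $\succ$ activates the $\alpha N$ arms of highest rank, and $V_N^\succ$ denotes its reward.
In a safe state $X$ it takes the action $y[X]$.
The conditional mean of $X_{n+1}/N$ under the rule is $\phi(X_n/N)$, where $\phi$ is a Lipschitz map of the probability simplex with $\phi(x)=x\Phi$ for safe $x$.
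The order {\em has a global attractor} if $\phi^k(x)\to x^*$ for all $x$.
Let $c^\succ_+\doteq c(s,0)$ for the lowest state $s$ of $S^+$, and $c_-^\succ\doteq c(s,1)$ for the highest state $s$ of $S^-$.

The Lagrangian index of $s$ is $c(s,0)-c(s,1)$. Its order is admissible and has $c_\s^\succ=c_\s$, however ties are broken.
For an indexable arm with distinct indices, Whittle's order is also admissible \cite{ver,ggy2}.

\head{Main result.}
Let $K\doteq\sum_{\s\in\calJ}c_\s\kappa_\s$ and $K^\succ\doteq\sum_{\s\in\calJ}c^\succ_\s\kappa_\s$.

\begin{theorem}\label{th:main}
Let Conditions \ref{cond:1} and \ref{cond:2} hold.
\begin{enumerate}
\item $\Vrel-V_N=(K+o(1))N^{-3/2}e^{-IN}$.
\item If $\succ$ is admissible and has a global attractor, then $\Vrel-V^\succ_N=(K^\succ+o(1))N^{-3/2}e^{-IN}$.
\item If in addition $K^\succ=K$, then $V_N-V_N^\succ\le e^{-(I+\eta)N}$ for some $\eta>0$ and all large $N$.
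\end{enumerate}
\end{theorem}

\noindent{\bf Remark:} Part 1 requires no global attractor.
For a rule as in part 2 there are two possibilities. Either the regret $V_N-V_N^\succ$ is asymptotic to $(K^\succ-K)N^{-3/2}e^{-IN}$ with $K^\succ>K$, or it has a strictly larger exponent. The Lagrangian rule is of the second kind whenever it has a global attractor.

\medskip
The argument has two steps.

\noindent{\em Step 1.} For an arbitrary policy, we compute the probability that a run of zero loss ends with a given overshoot of the safe set (Theorem \ref{th:esc}).

\noindent{\em Step 2.} We show that no policy profits from incurring a loss before the overshoot, and that under a priority rule a typical overshoot lasts only one period (Section \ref{sec:con}).

\section{The escape problem}\label{sec:esc}

From now on $C$ denotes a positive constant that may change from line to line.
Constants and $o(1)$ terms never depend on the policy, the initial state, or the time index.
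We first state three lemmas, which are proved in Section \ref{sec:lem}. Let $\calD\doteq\{\Lambda<\infty\}$. Note that $0\in\calD$ and $\Lambda\circ F=\Lambda$.

\begin{lemma}\label{lem:Lam}
The function $\Lambda$ is lower semicontinuous, $\calD$ is open, and $\Lambda$ is smooth on $\calD$.
There is $\beta\in(0,1)$ such that $F^k-\Lambda\one$ and its first two derivatives are $O(\beta^k)$, uniformly on compact subsets of $\calD$.
\end{lemma}

Given $\theta\in\calD$, define for $j\ge k\ge0$
\[
\theta_k\doteq F^k(\theta),\qquad z_k\doteq D\Lambda(\theta_k),\qquad A_k\doteq z_k\theta_k-\Lambda(\theta),\qquad M_{j,k}\doteq D(F^{j-k})(\theta_k).
\]
Then $z_k\one=1$, $z_k=z_{k+1}DF(\theta_k)$, and $z_k\to D\Lambda(0)=x^*$.
The points $\theta_k$ and their limit $\Lambda(\theta)\one$ form a compact subset of $\calD$, so that
\begin{equation}\label{eq:geom}
|\theta_k-\Lambda(\theta)\one|\le C\beta^k,\qquad \|M_{j,k}-\one z_k\|\le C\beta^{j-k}.
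\end{equation}
For $\theta=t_\s u_\s$ the vector $z_k$ is the typical state $k$ periods before an escape.
In that case we also put
\[
w_j(x)\doteq\sum_By[x](s,a)\,{\rm Var}\big(M_{j,0}u_\s;\ p_{s,a}^{\theta_j}\big),
\]
where ${\rm Var}(f;p)$ is the variance of $f$ under $p$. By (\ref{eq:geom}), $|w_j(x)|\le C\beta^{2j}|x|$.

\begin{lemma}\label{lem:path}
Assume Condition \ref{cond:2} and let $\s\in\calJ$. Then $I>0$, and the maximizer $t_\s$ is unique and positive. For $\theta=t_\s u_\s$ the following hold.
\begin{enumerate}
\item Each $z_k$ is positive and safe, and $z_0u_\s=0$.
\item $A_k\le A_1<I$ for all $k\ge1$.
\item $v_\s=\sum_{j\ge0}w_j(z_{j+1})$, and $w_0(z_1)>0$.
\item $\sup_{j\ge1}z_0\Phi^ju_\pm<0$.
\end{enumerate}
\end{lemma}
We write $z^\s$ for the escape point $z_0$ of this lemma.

Fix a policy and let $\rho\doteq\min\{n:L_n>0\}$. Thus $\{\rho\ge n\}\in\calF_{n-1}$.
For $\theta\in\calD$ and $m\ge1$, let $\Q$ be the law under which the same policy is used, but the arms move from time $n<m$ to time $n+1$ according to $p^{\theta_{m-n-1}}_{s,a}$.
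By (\ref{eq:F}) the likelihood ratio telescopes as long as there is no loss. For $n\le m$,
\begin{equation}\label{eq:lr}
\frac{d\PP}{d\Q}\Big|_{\calF_n}=\exp(X_0\theta_m-X_n\theta_{m-n})\quad\mbox{on }\{\rho\ge n\}.
\end{equation}
Let $\xi_{n}\doteq X_{n}-\E_\Q[X_{n}|\calF_{n-1}]$. The second identity in (\ref{eq:F}) gives, for $0\le k\le m$,
\begin{equation}\label{eq:mart}
X_{m-k}=X_0M_{m,k}+\sum_{j=k}^{m-1}\xi_{m-j}M_{j,k}\quad\mbox{on }\{\rho\ge m-k\}.
\end{equation}
\begin{lemma}\label{lem:conc}
For each $\theta\in\calD$ there is $C$ such that for $0\le k\le m$ and $\delta>0$,
\[
\Q\big(\rho\ge m-k,\ |X_{m-k}-X_0M_{m,k}|>\delta N\big)\le Ce^{-\delta^2N/C}.
\]
\end{lemma}

Let
\[
T\doteq\lceil(\log N)^2\rceil,\qquad \epsilon_N\doteq N^{-1/2}e^{-IN},
\]
and note that $N\beta^T\to0$.
Call a state $X$ a {\em $\delta$-typical overshoot} if $Xu_\s\ge1$ and $|X/N-z^\s|\le\delta$ for some $\s\in\calJ$.

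\begin{theorem}\label{th:esc}
Assume Condition \ref{cond:2}. Let $m\ge T$ and $\s\in\calJ$, and put $\chi_\s\doteq\Q(\rho<m)$, where $\Q$ corresponds to $\theta=t_\s u_\s$. For large $N$ the following hold.
\begin{enumerate}
\item $\chi_\s\le Ce^{-\eta_0N}\big(m+e^{IN}\PP(\rho<m)\big)$, for a constant $\eta_0\in(0,I]$.
\item For integers $i\ge1$ define $\gamma_i$ by
\[
\PP(\rho\ge m,\ X_mu_\s=i)=\gamma_i\,\epsilon_N\,e^{-t_\s i}/\sqrt{2\pi v_\s}.
\]
Then $\gamma_i\le C$ for all $i$, and $1-C\chi_\s-o(1)\le\gamma_i\le1+o(1)$ for each fixed $i$.
\item For each $\delta>0$ there is $\eta>0$ such that
\[
\PP(\rho\ge m,\ X_m\mbox{ is unsafe and is not a $\delta$-typical overshoot})\le e^{-(I+\eta)N}.
\]
\end{enumerate}
\end{theorem}

\proofOf{Theorem \ref{th:esc}}
Write $u=u_\s$. Since $\Lambda(\theta)=-I$, (\ref{eq:geom}) gives $X_0\theta_m=-IN+o(1)$.

\subhead{Part 1.}
Let $n<m$ and $k=m-n$. On $\{\rho=n\}$ the logarithm of $d\Q/d\PP$ on $\calF_n$ is
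\[
X_n\theta_k-X_0\theta_m=NA_k+(X_n-Nz_k)(\theta_k+I\one)+o(1).
\]
Suppose that $|X_n-X_0M_{m,k}|\le\delta N$. By (\ref{eq:geom}), the middle term is then at most $C\delta N+CN\beta^{m-k}\beta^k=C\delta N+o(1)$.
Summing over $n$ and using Lemmas \ref{lem:path}.2 and \ref{lem:conc},
\[
\chi_\s\le Cme^{-\delta^2N/C}+2e^{(A_1+C\delta)N}\PP(\rho<m).
\]
It remains to choose $\delta$ with $A_1+C\delta<I$.

\subhead{Part 2.}
By (\ref{eq:lr}),
\begin{equation}\label{eq:gam}
\gamma_i=(1+o(1))\sqrt{2\pi v_\s N}\ \Q(\rho\ge m,\ X_mu=i),
\end{equation}
uniformly in $i$.
For $1\le j<m$ let $\zeta_j\doteq N^{-1/2}\xi_{m-j}M_{j,0}u$ on $\{\rho\ge m-j\}$. Off this event let $\zeta_j$ be an independent centered normal variable of variance $w_j(z_{j+1})$. Put $G\doteq\sum_{1\le j<m}\zeta_j$ and $w\doteq w_0(z_1)$.

We claim that under $\Q$, along any sequence of policies, initial states and times $m\ge T$, the law of $G$ converges to the centered normal law of variance $v_\s-w$.
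Taken in order of decreasing $j$, the $\zeta_j$ are martingale differences. The terms with $j>J$ therefore contribute variance at most $C\beta^{2J}$.
Now fix $j$. Given the past, on $\{\rho\ge m-j\}$ the variable $\zeta_j$ is a sum of $N$ independent centered terms of size $O(N^{-1/2})$, with total variance $w_j(X_{m-j-1}/N)$.
On this event $X_{m-j-1}/N\to z_{j+1}$ in probability, by Lemma \ref{lem:conc} and (\ref{eq:geom}).
Hence, on and off the event, the conditional characteristic function of $\zeta_j$ converges in probability to that of a centered normal law of variance $w_j(z_{j+1})$.
Conditioning successively for $j=1,\ldots,J$, and then letting $J\to\infty$, proves the claim by Lemma \ref{lem:path}.3.

Given $\calF_{m-1}$, the variable $X_mu$ is a sum of $N$ independent Bernoulli variables, minus an integer.
On $\{\rho\ge m\}$ its conditional variance is $Nw_0(X_{m-1}/N)$. By (\ref{eq:mart}), (\ref{eq:geom}) and $z_0u=0$, its conditional mean is $\sqrt N\,G+o(1)$.
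Let $\varphi_w$ be the centered normal density of variance $w$.
If $Z$ is a sum of independent Bernoulli variables with mean $\mu$ and variance $\tau>0$, then $|\PP(Z=i)-\varphi_\tau(i-\mu)|\le C/\tau$ for all integers $i$, with an absolute constant (Platonov's local limit theorem; see \cite{pit}).
By Lemma \ref{lem:conc} we may discard the part of $\{\rho\ge m\}$ where $|X_{m-1}/N-z_1|>N^{-1/4}$, whose probability is $o(N^{-1/2})$.
Since $w>0$, it follows that $\sqrt N\,\Q(\rho\ge m,X_mu=i)\le C$ for all $i$, and that for fixed $i$
\[
\sqrt N\,\Q(\rho\ge m,\ X_mu=i)=\E_\Q[\varphi_w(G);\ \rho\ge m]+o(1).
\]
By the claim $\E_\Q\varphi_w(G)\to(2\pi v_\s)^{-1/2}$, and restricting to $\{\rho\ge m\}$ lowers the expectation by at most $C\chi_\s$.
Part 2 follows from (\ref{eq:gam}).

\subhead{Part 3.}
For $\s\in\calJ$, (\ref{eq:lr}) and Lemma \ref{lem:conc} give
\[
\PP(\rho\ge m,\ X_mu_\s\ge1,\ |X_m/N-z^\s|>\delta)\le Ce^{-IN}e^{-\delta^2N/C}.
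\]
For $\s'\notin\calJ$ choose $t>0$ with $\Lambda(tu_{\s'})<-I$. Then (\ref{eq:lr}) with $\theta=tu_{\s'}$ gives $\PP(\rho\ge m,X_mu_{\s'}\ge1)\le2e^{N\Lambda(tu_{\s'})}$.
\qed

\section{The control problem}\label{sec:con}

In this section Condition \ref{cond:2} is assumed and $N$ is large.
Call a time $n\ge T$ {\em clean} if $L_{n-T}=\cdots=L_{n-1}=0$.
Given an admissible order, call a sequence of policies, one for each $N$, {\em $\succ$-regular} if it has the following two properties.
\begin{itemize}
\item[(a)] It applies the rule $\succ$ at every clean time, and continues to do so as long as the subsequent states are safe.
\item[(b)] Given any history, the expected wait for the next clean time is at most $CT$.
\end{itemize}

\begin{lemma}\label{lem:reg}
Let $\succ$ be admissible.
\begin{enumerate}
\item A $\succ$-regular sequence of policies exists.
\item If $\succ$ has a global attractor, the rule $\succ$ is itself $\succ$-regular.
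\item In that case there is also a state whose expected hitting time under the rule is at most $e^{o(N)}$, from every initial state.
\end{enumerate}
\end{lemma}

\proofOf{Theorem \ref{th:main}}
Let $f(X)\doteq\sum_{\s\in\calJ}c_\s(Xu_\s)^+$, and define $f^\succ$ in the same way with $c^\succ_\s$.
Choose $\delta>0$ so small that at a $\delta$-typical overshoot every state holds more arms than the size of the overshoot. This is possible by Lemma \ref{lem:path}.1.
At such an overshoot the rule $\succ$ incurs exactly the loss $f^\succ(X)$.

\subhead{Lower bound.}
Let $H\doteq\lceil e^{\eta_0N/3}\rceil$. We bound $\bar L\doteq H^{-1}\sum_{m<H}\E L_m$ from below, for every policy and initial state.
Applied conditionally to consecutive blocks of length $H$, such a bound is also a lower bound on (\ref{eq:loss}).

Suppose first that $\PP(\rho<H)\ge He^{-IN}$. A nonzero loss is at least $1/C$, so
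\begin{equation}\label{eq:case1}
\bar L\ge e^{-IN}/C=\sqrt N\,\epsilon_N/C .
\end{equation}
Otherwise, by Theorem \ref{th:esc}.1,
\begin{equation}\label{eq:case2}
\PP(\rho<H)<He^{-IN}\qquad\mbox{and}\qquad\chi_\s\le Ce^{-\eta_0N/2}\quad\mbox{for }T\le m<H,\ \s\in\calJ .
\end{equation}
For these $m$, (\ref{eq:minloss}) and Theorem \ref{th:esc}.2 give
\[
\E L_m\ge\E[f(X_m);\ \rho\ge m]\ge(K-o(1))\epsilon_N .
\]
Thus $\bar L\ge(K-o(1))\epsilon_N$ in both cases.
Under the rule $\succ$ we may replace $f$ by $f^\succ$, at a cost of $CNe^{-(I+\eta)N}$ for the atypical overshoots (Theorem \ref{th:esc}.3). For that rule we obtain $\bar L\ge(K^\succ-o(1))\epsilon_N$.

\subhead{Upper bound.}
Let $\pi$ be $\succ$-regular. For a clean time $n$, let $R_n$ be the total loss from time $n$ up to, but not including, the next clean time.
By (b), $\E[R_n|\calF_n]\le CNT$, and the expected loss before the first clean time is finite. Hence (\ref{eq:loss}) is at most $\sup_n\E[R_n;\ n\mbox{ clean}]$.
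For the process started at time $n-T$, the event that $n$ is clean is $\{\rho\ge T\}$. So Theorem \ref{th:esc} applies with $m=T$.

If $X_n$ is safe, then $n+1$ is clean and $R_n=0$.
Atypical overshoots contribute at most $CNTe^{-(I+\eta)N}$.
Suppose then that $X_n$ is a $\delta$-typical overshoot, near $Nz^\s$.
Since $\phi$ is Lipschitz and $\phi(z^\s)=z^\s\Phi$, Hoeffding's inequality gives $|X_{n+1}/N-z^\s\Phi|\le C\delta$, except with conditional probability $Ce^{-N/C}$.
The powers of $\Phi$ are bounded. So if $\delta$ was chosen small enough, Lemma \ref{lem:path}.4 yields $X_{n+1}\Phi^ju_\pm\le-N/C$ for all $j\ge0$.
By (a) there is no loss from time $n+1$ until the next unsafe state.
Lemma \ref{lem:conc} with $\theta=0$ now shows that $X_{n+1},\ldots,X_{n+T}$ are all safe, except with conditional probability $CTe^{-N/C}$.
If they are, then $n+T+1$ is clean and $R_n=f^\succ(X_n)$. If not, we apply (b) at time $n+T$.
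Thus $\E[R_n|\calF_n]\le f^\succ(X_n)+CNT^2e^{-N/C}$.
The probability of a typical overshoot at a clean time is at most $C\epsilon_N$. Altogether, for some $\eta_1>0$,
\begin{equation}\label{eq:ub}
N(\Vrel-V_N^\pi)\le\sup_n\E[f^\succ(X_n);\ n\mbox{ clean}]+e^{-(I+\eta_1)N}.
\end{equation}
By Theorem \ref{th:esc}.2 and dominated convergence in $i$, the right side is at most $(K^\succ+o(1))\epsilon_N$.

Part 1 of the theorem follows by applying Lemma \ref{lem:reg}.1 to the Lagrangian order. Part 2 follows from Lemma \ref{lem:reg}.2.

\subhead{Comparison with the optimum.}
Assume the hypotheses of part 3, so that $f^\succ=f$. A bar over $\PP$, $\Q$ or $\E$ refers to the rule $\succ$. Let
\[
q(X)\doteq\bar\E[f(X_T);\ \rho\ge T\,|\,X_0=X],
\]
and note that $0\le q\le C\epsilon_N$.
By Lemma \ref{lem:reg}.3 the chain under the rule has a unique invariant law $\varpi$, and $V_N^\succ$ does not depend on the initial state.
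Applying (\ref{eq:ub}) with initial law $\varpi$,
\begin{equation}\label{eq:ub2}
N(\Vrel-V_N^\succ)\le\varpi q+e^{-(I+\eta_1)N}.
\end{equation}
The expected sum of $q(X_n)-\varpi q$ up to the hitting time in Lemma \ref{lem:reg}.3 solves the Poisson equation for $q$, and it is bounded by $e^{o(N)}\epsilon_N$. Consequently
\begin{equation}\label{eq:poisson}
\Big|\sum_{n<k}\big(\bar\E q(X_n)-\varpi q\big)\Big|\le e^{o(N)}\epsilon_N
\end{equation}
for every $k$ and every initial state.
In view of (\ref{eq:ub2}), it suffices to show that every policy has $\bar L\ge\varpi q-e^{-(I+\eta_2)N}$, for some $\eta_2>0$.
This is clear in the case (\ref{eq:case1}), so assume (\ref{eq:case2}).

Compare the given policy with the rule $\succ$, started from the same state.
Zero loss determines the action. Hence, for each sequence of states, the probability that $(X_0,\ldots,X_m)$ equals this sequence and $\rho\ge m$ is no larger under $\PP$ than under $\bar\PP$. The same is true of $\Q$ and $\bar\Q$.
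The likelihood ratio (\ref{eq:lr}) is the same function of the sequence for both policies, and it is at most $2e^{-IN}$ when $X_mu_\s\ge1$. Also $\bar\Q(\rho\ge m)-\Q(\rho\ge m)\le\chi_\s$. Therefore, for $T\le m<H$,
\[
\E L_m\ge\E[f(X_m);\ \rho\ge m]\ge\bar\E[f(X_m);\ \rho\ge m]-CNe^{-IN}e^{-\eta_0N/2}.
\]
The same comparison gives $\bar\PP(\rho<H)\le\PP(\rho<H)$. By the Markov property and (\ref{eq:case2}),
\[
\bar\E[f(X_m);\ \rho\ge m]=\bar\E[q(X_{m-T});\ \rho\ge m-T]\ge\bar\E q(X_{m-T})-C\epsilon_NHe^{-IN}.
\]
Summing over $m$ and using (\ref{eq:poisson}),
\[
\bar L\ge\varpi q-e^{-IN}\big(e^{o(N)}/H+CHe^{-IN}+CNe^{-\eta_0N/2}\big).
\]
Each term in the bracket is exponentially small, since $\eta_0\le I$. This proves part 3.
\qed

\section{A three state example}\label{sec:ex}

We show that the ratio $K^\succ/K$ can be arbitrarily large for Whittle's order.
Let $S=\{o,1,2\}$, $\alpha=1/2$ and $0<\eps<1/3$.
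Let $p_{s,a}=p\doteq(1-\eps,\eps/2,\eps/2)$ for all $(s,a)$, except that
\[
p_{2,1}=\big(\eps,(1-\eps)/2,(1-\eps)/2\big).
\]
The rewards are $r(1,1)=-1$ and $r(2,1)=-3\eps$, and zero otherwise.

The relaxation has value $0$, attained only by activating mass $1/2$ in state $o$.
Thus $x^*=p$, $S^+=\emptyset$, $S^-=\{1,2\}$, $\Phi=\one p$ and $c=-r$. Condition \ref{cond:1} holds, and so does Condition \ref{cond:2}, by Lemma \ref{lem:pos}.
Here $\Lambda(tu_-)=\log(\eps e^{t/2}+(1-\eps)e^{-t/2})$, and therefore
\[
t_-=\log\frac{1-\eps}{\eps},\qquad v_-=\frac14,\qquad I=-\frac12\log\big(4\eps(1-\eps)\big),\qquad \kappa_-=\sqrt{\frac2\pi}\,\frac{\eps(1-\eps)}{(1-2\eps)^2}.
\]
Both admissible orders have a global attractor.
Indeed, at most mass $1/2$ is activated in state $2$, so after one step the mass in $o$ is at least $(1-\eps)-(1-2\eps)/2=1/2$.
In the next step only state $o$ is activated, and hence $\phi^2\equiv x^*$.

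To compute Whittle's indices, charge a single arm $\lambda$ for each activation. Let $D_s$ be the advantage of the active action in state $s$ in the optimality equation.
The passive action has the same reward and transition law in all states, so the relative value of $s$ is $D_s^+$.
With $b=1-2\eps$ this gives $D_o=-\lambda$, $D_1=-1-\lambda$, and
\[
D_2-\tfrac b2D_2^+=-3\eps-\lambda-b(-\lambda)^++\tfrac b2(-1-\lambda)^+ .
\]
The left side has the sign of $D_2$. The right side decreases strictly from $+\infty$ to $-\infty$ as $\lambda$ increases, and equals $-\eps$ at $\lambda=-1$.
So the arm is indexable, the indices of $o$ and $1$ are $0$ and $-1$, and the index of $2$ is less than $-1$.

Whittle's order is therefore $o\succ1\succ2$, with $K^\succ=\kappa_-$. The Lagrangian order is $o\succ2\succ1$, with $K=3\eps\kappa_-$.
By Theorem \ref{th:main},
\[
\frac{\Vrel-V_N^{\rm Whittle}}{\Vrel-V_N}\to\frac1{3\eps},
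\qquad
\frac{V_N-V_N^{\rm Lagrange}}{V_N-V_N^{\rm Whittle}}\to0\ \mbox{ exponentially fast}.
\]
Whittle's index penalizes state $2$ because activating it depletes state $o$, which matters if the shortage in $o$ persists.
In the $N$-armed system a shortage typically lasts one period, and only the reduced cost is paid.

\section{Proofs of lemmas}\label{sec:lem}

\proofOf{Lemma \ref{lem:Lam}}
As an increasing limit of continuous functions, $\Lambda$ is lower semicontinuous.
Let $\Pi\theta\doteq\theta-(x^*\theta)\one$. This projection commutes with $\Phi$, and $\Phi\Pi$ has spectral radius less than one.

The numbers $d_{s,a}(\theta)\doteq\ell_{s,a}(\theta)-p_{s,a}\theta$ are nonnegative, and $x^*F(\theta)-x^*\theta=\sum_By^*(s,a)d_{s,a}(\theta)$.
Each entry of $F(\theta)-\Phi\theta$ is a fixed linear combination of the $d_{s,a}(\theta)$ with $(s,a)\in B$. Hence
\[
|F(\theta)-\Phi\theta|\le C\big(x^*F(\theta)-x^*\theta\big).
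\]
For $\theta\in\calD$ it follows that $F^{k+1}(\theta)=\Phi F^k(\theta)+e_k$ with $\sum|e_k|<\infty$. Therefore $\Pi F^k(\theta)\to0$.

The map $F$ extends holomorphically to a complex neighborhood of $\mathbb R^S$, and still commutes with adding constants.
Choose $\beta<1$ and a norm on the complexified range of $\Pi$ in which $\Phi$ has norm less than $\beta$.
On a small ball $U$ about $0$ in that space, $\|\Pi F(\omega)\|\le\beta\|\omega\|$ and $|x^*F(\omega)|\le C\|\omega\|$.
So on $U+\mathbb C\one$ the iterates $F^k$ converge uniformly, at rate $\beta^k$, to a holomorphic multiple of $\one$.
By the previous paragraph, each $\theta\in\calD$ has a complex neighborhood that some iterate of $F$ maps into $U+\mathbb C\one$.
The remaining assertions follow from Cauchy's estimates.
\qed

\proofOf{Lemma \ref{lem:path}}
We begin with three consequences of (\ref{eq:F}), for a positive safe vector $x$.
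First, $\theta\mapsto xF(\theta)$ is convex.
Second, $xDF(\theta)$ is positive.
Third, $t\mapsto xF(tu_{\s'})$ has a positive second derivative if $S^{\s'}\ne\emptyset$.
For the last two, note that $y[x]$ charges every pair $(s,a_s)$ with $s\ne o$, and at least one of $(o,0)$ and $(o,1)$. Then use $x^*=\sum_By^*(s,a)p_{s,a}>0$ and Conditions \ref{cond:2}.1 and \ref{cond:2}.2.

\subhead{A supporting hyperplane.}
Suppose that $\theta\in\calD$ and $z_ku_\pm\le0$ for all $k$.
Since $z_k\to x^*$ and $z_k=z_{k+1}DF(\theta_k)$, downward induction shows that every $z_k$ is positive and safe.
By convexity, for any $\theta'$,
\[
z_{k+1}\big(F(\theta')-\theta_{k+1}\big)\ge z_k(\theta'-\theta_k).
\]
Taking $\theta'=0$ shows that $A_{k+1}\le A_k$.
Iterating the inequality and passing to the limit gives $\Lambda(\theta')-\Lambda(\theta)\ge z_k(\theta'-\theta_k)$ for $\theta'\in\calD$. Thus, for all $\theta'$ and $k$,
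\begin{equation}\label{eq:supp}
-\Lambda(\theta')\le A_k-z_k\theta' .
\end{equation}

\subhead{Parts 1 and 2.}
Write $u=u_\s$, $\lambda(t)=\Lambda(tu)$, and $z_k(t)$ for the vectors associated with $tu$.
Call $t\ge0$ good if $tu\in\calD$ and $z_k(t)u_\pm<0$ for all $k\ge0$.
The point $0$ is good, since $z_k(0)=x^*$. The good set is open in $[0,\infty)$, since $z_k(t)\to x^*$ locally uniformly.
Let $[0,\bar t)$ be its component containing $0$.
On this interval $\lambda'(t)=z_0(t)u<0$. Hence $I_\s>0$, and Condition \ref{cond:2}.3 forces $\bar t<\infty$.

Lower semicontinuity gives $\lambda(\bar t)\le0$, so $\theta\doteq\bar tu$ lies in $\calD$.
By continuity, $z_ku_\pm\le0$ for all $k$ at this point. Since $\bar t$ is not good, $z_ku_{\s'}=0$ for some $k$ and $\s'$.
Apply (\ref{eq:supp}) with this $k$ to the multiples of $u_{\s'}$. We obtain
\begin{equation}\label{eq:chain}
I\le I_{\s'}\le A_k\le A_0=\bar t\,z_0u-\lambda(\bar t)\le-\lambda(\bar t)\le I_\s .
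\end{equation}
As $I_\s=I$, equality holds throughout. So $\bar t$ is a maximizer, $z_0u=0$ and $A_0=I$.

The function $\psi(t)\doteq z_1F(tu)$ is strictly convex, with $\psi(0)=0$ and $\psi'(\bar t)=z_0u=0$.
Hence $A_1=I+\psi(\bar t)<I$.
Moreover (\ref{eq:supp}), with $k=1$ and $\theta'=F(tu)$, gives $-\lambda(t)\le A_1-\psi(t)<I$ for $t\ne\bar t$. So $t_\s=\bar t$ is the only maximizer.

\subhead{Part 3.}
Let $\theta_j(t)=F^j(tu)$, and evaluate derivatives at $t_\s$. Then $\theta_j'=M_{j,0}u$.
Differentiating $\theta_{j+1}=F(\theta_j)$ twice and using (\ref{eq:F}) gives $z_{j+1}\theta_{j+1}''=z_j\theta_j''+w_j(z_{j+1})$.
Now $\theta_0''=0$, and $\theta_j''\to v_\s\one$ by Lemma \ref{lem:Lam}. The formula follows by summation. Also $w_0(z_1)=\psi''(t_\s)>0$.

\subhead{Part 4.}
Let $x_j=z_0\Phi^j$. Since $x_j\to x^*$, it is enough to show that $x_ju_\pm<0$ for each $j\ge1$.
If not, take the least $j\ge1$ with $x_ju_{\s'}\ge0$ for some $\s'$. Then $S^{\s'}\neq\emptyset$, and $x_0,\ldots,x_{j-1}$ are positive and safe.
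For safe $x$, convexity gives $xF(\theta')\ge x\Phi\theta'$. Using this repeatedly,
\[
z_0F^j(tu_{\s'})\ge x_{j-1}F(tu_{\s'})\doteq\tilde\psi(t).
\]
The function $\tilde\psi$ is strictly convex, $\tilde\psi(0)=0$ and $\tilde\psi'(0)=x_ju_{\s'}\ge0$. So it is strictly increasing on $[0,\infty)$.
By (\ref{eq:supp}) with $k=0$ and $\theta'=F^j(tu_{\s'})$, we have $-\Lambda(tu_{\s'})\le I-\tilde\psi(t)$.
We also have $-\Lambda(tu_{\s'})\le-tx^*u_{\s'}\le t$.
Thus $I_{\s'}\le\max\{I/2,\ I-\tilde\psi(I/2)\}<I$, which contradicts the definition of $I$.
\qed

\proofOf{Lemma \ref{lem:pos}}
The first two items of Condition \ref{cond:2} are clear.
Take any $\s$ with $S^\s\ne\emptyset$; there is at least one.
In the preceding proof, the derivation of (\ref{eq:chain}) used $\s\in\calJ$ and Condition \ref{cond:2}.3 only to show that $\bar t<\infty$. We verify this directly.
For good $t$, (\ref{eq:F}) shows that $z_0(t)$ is a mixture of the laws $p^{tu_\s}_{s,a}$. These concentrate on $S^\s$ as $t\to\infty$, and $u_\s>0$ on $S^\s$. So large $t$ cannot be good.
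Now (\ref{eq:chain}) gives $I\le A_k<\infty$, and shows that the supremum is attained at $\bar t$ if $\s\in\calJ$.
\qed

\proofOf{Lemma \ref{lem:conc}}
Since $\xi_n\one=0$, we may replace $M_{j,k}$ by $M_{j,k}-\one z_k$ in the sum in (\ref{eq:mart}).
Given $\calF_{n-1}$, the vector $\xi_n$ is a sum of $N$ independent, centered, bounded vectors.
Reveal these one at a time. By (\ref{eq:geom}), each coordinate of the sum is then a martingale that has, for each $j\ge k$, $N$ increments bounded by $C\beta^{j-k}$.
The squares of these bounds add up to at most $CN$, and the Azuma--Hoeffding inequality applies.
\qed

\proofOf{Lemma \ref{lem:reg}}
We use two preliminary facts.
First, $x^*u_\pm<0$ and the powers of $\Phi$ are bounded. By Lemma \ref{lem:conc} with $\theta=0$, there is thus $\delta_0>0$ with the following property: if $|X_n/N-x^*|\le\delta_0$ and the rule $\succ$ is applied from time $n$, then $X_n,\ldots,X_{n+T-1}$ are safe with probability $1-o(1)$.

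Second, the stochastic matrix $P^*$ with rows $\sum_ay^*(s,a)p_{s,a}/x^*(s)$ is primitive.
It has the positive invariant law $x^*$, so all its states are recurrent.
If it were reducible or periodic, there would be a nonconstant function $\psi$ of modulus one, and a number $\omega$ of modulus one, with $\psi(s')=\omega\psi(s)$ whenever $P^*(s,s')>0$.
Then $\Phi\psi=\omega\psi$, contrary to Condition \ref{cond:1}.2.
Fix $n_0$ with $(P^*)^{n_0}>0$.

\subhead{Part 1.}
We steer toward $x^*$ by a splitting of the kind used in \cite{yan,hxcw}.
The matrix $P_\alpha$ with rows $\alpha p_{s,1}+(1-\alpha)p_{s,0}$ dominates a positive multiple of $P^*$. So $P_\alpha^{n_0}\ge\gamma\one x^*$ for some $\gamma\in(0,1)$.
Suppose that $x=bx^*+(1-b)x'$, with $x'$ a probability vector. In the mean field dynamics, apply $y^*$ to the first part, and activate a fraction $\alpha$ of every state in the second part.
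After $n_0$ steps the state has the same form, with $1-b$ multiplied by $1-\gamma$.
Starting with $b=0$, we get a feasible deterministic plan that leads from any $x$ to within $\delta_0/2$ of $x^*$ in a fixed number $T_0$ of steps.

If the plan prescribes action $y$ in state $x$, then in any actual state $X$ there is an integer action $Y$ with $|Y/N-y|\le C(|X/N-x|+1/N)$. Indeed, one can activate $\min\{\lfloor Ny(s,1)\rfloor,X(s)\}$ arms in each state $s$ and spend the rest of the budget arbitrarily.
By the law of large numbers, following the plan in this way ends within $\delta_0$ of $x^*$ with probability $1-o(1)$. Call these $T_0$ steps a restart.

Consider the policy that applies $\succ$, except that it begins a restart whenever, outside a restart, it meets an unsafe state at a time that is not clean.
A restart begins with a loss and $T_0<T$, so no clean time falls within it. Hence (a) holds.
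From any history, either a clean time occurs or a restart begins within $T_0+T+1$ steps. With probability $1-o(1)$, the end of a restart is followed by a clean time within $T$ steps. This gives (b).

\subhead{Part 2.}
Let $0<\delta\le\delta_0$. Near $x^*$ we have $\phi(x)=x\Phi$. So $x^*$ has a relatively open neighborhood $U$ all of whose forward images lie within $\delta/2$ of $x^*$.
The sets $\phi^{-k}(U)$ cover the simplex. By compactness there is $T_0$ with $|\phi^{T_0}(x)-x^*|\le\delta/2$ for all $x$.
By the law of large numbers,
\begin{equation}\label{eq:return}
\PP(|X_{T_0}/N-x^*|\le\delta)\to1,
\end{equation}
uniformly in $X_0$. With the first preliminary fact this gives (b), and (a) is obvious.

\subhead{Part 3.}
Fix a state $X^\circ$ with $|X^\circ-Nx^*|\le C$, and let $\eps>0$.
By (\ref{eq:return}), it suffices to find $\delta>0$ such that $\PP(X_{n_0}=X^\circ)\ge e^{-\eps N}$ for large $N$, whenever $|X_0/N-x^*|\le\delta$.

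Let $\mu$ be the law of a stationary path $(s_0,\ldots,s_{n_0})$ of $P^*$, and let $C_0=1/\min_sx^*(s)$.
Take $\lfloor(1-C_0\delta)N\mu(\omega)\rfloor$ copies of each path $\omega$. Their initial and final counts do not exceed $X_0$ and $X^\circ$.
Since $(P^*)^{n_0}>0$, we can add $O(\delta N)$ paths from the support of $\mu$ so that these counts become exactly $X_0$ and $X^\circ$.
At each time the count $X$ of the resulting $N$ paths is within $O(\delta N)$ of $Nx^*$, so it is safe if $\delta$ is small.
By Condition \ref{cond:2}.1, the transitions out of $o$ can be split into two groups of sizes $y[X](o,0)$ and $y[X](o,1)$ so that the following holds. For every $(s,a)\in B$, the empirical law of the transitions assigned to $(s,a)$ is within $O(\delta)$ of $p_{s,a}$ and has the same support.
By Stirling's formula, the rule realizes all these transition counts with probability at least $e^{-\eps N}$, provided $\delta$ is small and $N$ is large.
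\qed

\end{document}
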